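# A short proof of the classification of isomorphisms between pattern classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albert, Atkinson and Claesson showed that, up to symmetry, there are exactly six maximal isomorphisms between permutation classes. We give a short, self-contained proof that can be checked by hand. It also yields the structure, bases and enumeration of the six domains.

## 1. Introduction

A *class* is a set of permutations closed downwards under pattern containment. We let every class contain the empty permutation. An *isomorphism* is an order isomorphism between two classes. It is *maximal* if it does not extend to an isomorphism between larger classes.

The eight symmetries of the square act on plots of permutations. Isomorphisms $f$ and $\mu f\nu$ are *equivalent* when $\mu,\nu$ are symmetries. Maps are composed from right to left.

Call the south-west, north-west, north-east and south-east corners of the square $a,b,c,d$. The same letters denote the operations of adding a point in that corner:

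$$a\pi=1\oplus\pi,\qquad b\pi=1\ominus\pi,\qquad c\pi=\pi\oplus1,\qquad d\pi=\pi\ominus1 .$$

For a word $w$ in these letters, let $\langle w\rangle$ be the result of applying $w$ to the permutation $1$. For example, $\langle ab\rangle=132$. For adjacent corners $x,y$, the *wedge class* $W_{xy}$ consists of the permutations $\langle w\rangle$ with $w\in\{x,y\}^*$. Let $W$ be the union of the four wedge classes, and put

$$T=\{1,\ 2413,\ 3142,\ 24153,\ 31524,\ 35142,\ 42513\}.$$

**Theorem** (Albert, Atkinson and Claesson [1]). *Every isomorphism is equivalent to a restriction of one of the following automorphisms $f_i:\mathcal A_i\to\mathcal A_i$. These six are maximal and pairwise inequivalent.*

- *$\mathcal A_1$ is the class of all permutations, and $f_1$ is the identity.*
- *$\mathcal A_2$ is the closure of $T$ under $\oplus$ and $\ominus$. The map $f_2$ respects both operations, exchanges $2413$ and $3142$, and fixes the other members of $T$.*
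- *$\mathcal A_3=\mathcal A_4=\{u\tau : u\in\{a,b\}^*,\ \tau\in W_{cd}\cup\{2413,3142\}\}$. Both $f_3$ and $f_4$ commute with $a$ and $b$, and act on $W_{cd}$ by reversing the word. The map $f_3$ fixes $2413$ and $3142$, while $f_4$ exchanges them.*
- *$\mathcal A_6=W\cup\{2143,3412,2413,3142\}$ and $\mathcal A_5=\mathcal A_6\cup\{25314,41352\}$. On each $W_{xy}$, both $f_5$ and $f_6$ reverse the word and interchange $x$ and $y$. Both fix $2143$ and $3412$. The map $f_6$ fixes $2413$ and $3142$, while $f_5$ exchanges them and also exchanges $25314$ and $41352$.*

Our $f_5$ and $f_6$ differ from the representatives in [1] by a reversal and a quarter-turn respectively. With this choice, all six maps are their own inverses.

### Previous work

The only earlier proof I know is that of [1]. It starts from Smith's theorem [6] that a permutation of length at least five is determined by its set of one-point deletions. Raykova [5] gave a simpler proof of that theorem.

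The authors of [1] then extend each of six initial maps length by length until no new obstructions appear. This produces lists of 22, 10, 38 and 40 forbidden patterns. The structure of the classes avoiding these lists was computed with PermLab. That calculation is described there as routine and is largely omitted.

### What is new

The new part is the proof that no domain is larger than stated. Three observations replace the search and the omitted structural analysis.

1. Deleting an extreme point commutes with taking the set of one-point deletions (Lemma 1). This gives one-line certificates that a map cannot be extended. It also proves Smith's theorem in a paragraph.
2. A copy of $2413$ with one point doubled forces an isomorphism to be a symmetry (Lemma 6). This removes sixteen patterns in all cases at once.
3. One diagram of the insertions of a point into $2413$ determines which permutations in the domains are neither sums nor skew sums (Lemma 8 and Section 5).

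Up to symmetry, the only permutations of length greater than four whose deletions we list are seven of length five and one of length six. The only result quoted without proof is the Erdős–Szekeres fact that a permutation of length five contains $123$ or $321$.

The reduction to a finite class $R$, the six maps and the coding of wedges by words are ideas from [1]. We prove everything we need about them.

## 2. Shadows

A *card* of $\pi$ is a permutation obtained by deleting one point. The *shadow* $\Delta\pi$ is the set of cards. A bijection $f$ between classes is an isomorphism exactly when $\Delta f\pi=f\Delta\pi$ for all $\pi$. Isomorphisms preserve length.

Each non-monotone permutation of length three has exactly one point in a corner, and we name it after that corner:

$$a=132,\qquad b=312,\qquad c=213,\qquad d=231.$$

Write $+$ for $123$ and $-$ for $321$. The *label* of a permutation of length four is its shadow in this notation. Thus $1423$ has label $+ab$, and $2143$ has label $ac$.

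**Table 1.** The labels of the 24 permutations of length four.

| letters | sign $+$ | sign $-$ | no sign |
|---|---|---|---|
| none | 1234 | 4321 | |
| $a$ | 1243 | 1432 | |
| $b$ | 4123 | 4312 | |
| $c$ | 2134 | 3214 | |
| $d$ | 2341 | 3421 | |
| $ab$ | 1423 | 4132 | |
| $bc$ | 3124 | 4213 | |
| $cd$ | 2314 | 3241 | |
| $ad$ | 1342 | 2431 | |
| $ac$ | 1324 | | 2143 |
| $bd$ | | 4231 | 3412 |
| $abcd$ | | | 2413, 3142 |

The horizontal and vertical lines through the four points of $2413$ divide the plane into 25 cells. We mark them as follows, drawing the points as stars.

```
C   D   D   Z   C
      *
Z   D   D   D   D
              *
D   D   P   D   D
  *
D   D   D   D   Z
          *
C   Z   D   D   C
```

Inserting a point in a cell marked C, D, Z or P gives a *corner extension*, a *double*, a *zigzag* or a *pinwheel* respectively. We use the same names for the mirror images, which contain $3142$.

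The D cells are those touching one of the four points. A quarter-turn preserves the diagram and permutes these points cyclically. So, up to rotation, five permutations of length five contain $2413$.

**Table 2.** These five permutations, with their cards given by labels where this is unambiguous.

| type | permutation | shadow |
|---|---|---|
| corner extension | 13524 | $2413,\ +a,\ +ab,\ +ac,\ +ad$ |
| double | 25134 | $2413,\ +b,\ +c,\ +ab$ |
| double | 25143 | $2413,\ -a,\ -ab,\ ac$ |
| zigzag | 24153 | $2413,\ 3142,\ +ad,\ +cd,\ ac$ |
| pinwheel | 25314 | $2413,\ +ab,\ -bc,\ +cd,\ -ad$ |

The zigzags are exactly the permutations of length five containing both $2413$ and $3142$. They are the four rotations of $24153$, which are the last four members of $T$. The only other pinwheel is $41352$, with shadow $\{3142,\,-ab,\,+bc,\,-cd,\,+ad\}$.

**Lemma 1.** *Let $\partial$ be any one of the four operations that delete the first, last, highest or lowest point. If $|\pi|\ge2$, then $\partial\Delta\pi=\Delta\partial\pi$.*

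*Proof.* Let $p$ be the point deleted by $\partial$. For $q\ne p$ we have $\partial(\pi-q)=(\partial\pi)-q$, and these are all the cards of $\partial\pi$. The remaining permutation $\partial(\pi-p)=\partial\partial\pi$ is also a card of $\partial\pi$. ∎

Let $R$ be the class whose nonempty members are $1,12,21,132,312,213,231,2413,3142$. The next lemma is Smith's theorem [6]. Arguing through the deletion of an extreme point is a familiar device in reconstruction; see for example [4].

**Lemma 2.** *Distinct permutations with the same shadow belong to $R$.*

*Proof.* This is clear up to length three, and Table 1 gives length four. Let $\Delta\sigma=\Delta\tau$, where $\sigma,\tau$ have length $n\ge5$. By Lemma 1 and induction, for each $\partial$ either $\partial\sigma=\partial\tau$ or $\{\partial\sigma,\partial\tau\}=\{2413,3142\}$.

If the second alternative occurs, then $\sigma$ and $\tau$ are zigzags. The two signed cards of $24153$ share just the letter $d$, and its four rotations give four different letters. Hence $\sigma=\tau$.

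Otherwise all four deletions agree. Deleting the first and last points shows that every pair of positions other than $\{1,n\}$ is ordered alike in $\sigma$ and $\tau$. So if $\sigma\neq\tau$, they differ by exchanging two consecutive values, in positions $1$ and $n$. The same argument applied to the inverses shows that these values are $1$ and $n$. This is impossible for $n>2$. ∎

## 3. Six seeds and six maps

The class $R$ consists of the permutations of length at most two, those of length three with two cards, and those of length four with four cards. So an isomorphism $f:\mathcal A\to\mathcal B$ maps $\mathcal A\cap R$ onto $\mathcal B\cap R$. Every length-preserving bijection of $R$ commutes with $\Delta$. Hence $f$ extends to an isomorphism $\mathcal A\cup R\to\mathcal B\cup R$.

**From now on, every domain contains $R$.**

The *seed* of $f$ is its restriction to $R$. We write it as $(\varepsilon,\theta,\delta)$, where:

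- $\varepsilon$ is $+$ if $12$ and $21$ are fixed, and $-$ if they are exchanged;
- $\theta$ is the induced permutation of $\{a,b,c,d\}$;
- $\delta$ is $+$ if $2413$ and $3142$ are fixed, and $-$ if they are exchanged.

Since $\Delta123=\{12\}$ and $\Delta321=\{21\}$, the map $f$ acts on a label by multiplying its sign, if any, by $\varepsilon$ and applying $\theta$ to its letters.

**Lemma 3.** *Isomorphisms $f,g$ with the same seed agree wherever both are defined.*

*Proof.* Take a shortest $\pi$ with $f\pi\ne g\pi$. Then $\Delta f\pi=f\Delta\pi=g\Delta\pi=\Delta g\pi$. By Lemma 2, $f\pi\in R$. Hence $\pi\in R$, a contradiction. ∎

**Lemma 4.** *Let $t=(c\,d)$. Every seed is equivalent to exactly one of*

$$h_1=(+,1,+),\qquad h_2=(+,1,-),\qquad h_3=(+,t,+),$$
$$h_4=(+,t,-),\qquad h_5=(-,1,-),\qquad h_6=(-,1,+).$$

*Proof.* Reversal, inversion and the half-turn have seeds

$$r=(-,(a\,d)(b\,c),-),\qquad \iota=(+,(b\,d),-),\qquad z=(+,(a\,c)(b\,d),+).$$

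The symmetries act faithfully on the corners, as the stabiliser $G\le S_4$ of the pairing $ac|bd$. Since $G$ interchanges the other two pairings, $S_4$ is the disjoint union of $G$ and $GtG$. So we can arrange exactly one of $\theta=1$ and $\theta=t$.

The four seeds with $\theta=1$ commute with all seeds. If $h$ and $\mu h\nu$ are two of them, then $\mu\nu$ fixes every corner. Thus $\mu\nu=1$, and the two seeds are equal.

If $\theta=t$, replacing $h$ by $zhr$ keeps $\theta$ and changes both signs, so we can arrange $\varepsilon=+$. Finally, the homomorphism $(\varepsilon,\theta,\delta)\mapsto\varepsilon\delta\operatorname{sgn}\theta$ is trivial on $r$ and $\iota$, hence on all symmetries. It separates $h_3$ from $h_4$. ∎

We will also use the fact that conjugating $f$ by a symmetry does not change its seed when $\theta=1$.

**Lemma 5.** *The set $W_{xy}$ consists of the permutations containing none of the patterns $a,b,c,d$ except possibly $x$ and $y$. Each nonempty member is $\langle w\rangle$ for a unique $w\in\{x,y\}^*$. For nonempty $w$, the cards of $\langle w\rangle$ are obtained by deleting one letter of $w$.*

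*Proof.* By symmetry take $W_{ab}$. A permutation avoids $213$ and $231$ exactly when each entry is smaller than all later entries or larger than all of them. The word records which holds, for each entry but the last. Deleting such an entry deletes its letter. Deleting the last entry has the same effect as deleting the one before it. ∎

We now check that each $f_i$ is a well-defined automorphism with seed $h_i$. This is trivial for $f_1$. Each map is visibly its own inverse, so it suffices to check that it is well defined and commutes with $\Delta$. We use

$$\Delta(\alpha\oplus\beta)=(\Delta\alpha\oplus\beta)\cup(\alpha\oplus\Delta\beta),\tag{1}$$

and the same identity for $\ominus$. The checks also show that each $\mathcal A_i$ is closed under taking cards, so is a class.

**The map $f_2$.** Say that a permutation *splits* if it is a sum or skew sum of two nonempty permutations. No member of $T$ splits. So $f_2$ is well defined, by the uniqueness of the decomposition into sum components or skew components.

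Every permutation of length at most four lies in $\mathcal A_2$, and $f_2$ fixes all of these except $2413$ and $3142$. Thus the seed is $h_2$. Each zigzag has both $2413$ and $3142$ as cards, so $f_2$ commutes with $\Delta$ on $T$. By (1) and induction, it does so on $\mathcal A_2$.

**The maps $f_3,f_4$.** A member of $W_{cd}$ that begins with its minimum or maximum is monotone, so equals $\langle a^k\rangle$ or $\langle b^k\rangle$. By repeatedly removing left corner points, we therefore write each nonempty member of $\mathcal A_3$ uniquely as

$$u\tau,\quad\text{where } u\in\{a,b\}^* \text{ and } \tau \text{ is } 1,\ 2413,\ 3142 \text{ or a non-monotone member of } W_{cd}.\tag{2}$$

Word reversal fixes monotone permutations, so both maps are well defined. They commute with $\Delta$ on $W_{cd}$ by Lemma 5. They fix $12$, $132=\langle ab\rangle$ and $312=\langle ba\rangle$, and exchange $213=\langle cd\rangle$ with $231=\langle dc\rangle$. So their seeds are $h_3,h_4$, and they commute with $\Delta$ at $2413$ and $3142$. By (1), they do so on all of $\mathcal A_3$.

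**The maps $f_5,f_6$.** Opposite wedge classes share only the monotone permutations, on which every rule exchanges increasing and decreasing. For neighbouring wedge classes it suffices, by symmetry, to consider $W_{ab}\cap W_{ad}$. Its members avoid $\langle ba\rangle$, so have the form $\langle a^pb^q\rangle=\langle a^pd^q\rangle$. Both rules send this permutation to $\langle a^qb^p\rangle=\langle a^qd^p\rangle$.

So the maps are well defined on $W$, and commute with $\Delta$ there by Lemma 5. They exchange $12$ and $21$ and fix each $\langle xy\rangle$. Thus their seeds are $h_5,h_6$, and they change only the signs of labels. The shadows listed in Section 2 now show that they commute with $\Delta$ at the remaining six, respectively four, permutations.

## 4. Permutations containing 2413

**Lemma 6.** *Let $f$ be an isomorphism with domain $\mathcal A$ and seed $(\varepsilon,\theta,\delta)$.*

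1. *If $\mathcal A$ contains a double, the seed is equivalent to $h_1$.*
2. *If $\theta=1$ and $\mathcal A$ contains a pinwheel, then $\varepsilon=\delta$.*

*Proof.* Every isomorphism preserves the number of letters in a label and whether it has a sign. These data, taken over all cards, distinguish the five rows of Table 2. So $f$ sends each double or pinwheel to one of its own symmetric images.

(1) After composing with symmetries, we may assume that $f$ fixes $25134$ or $25143$. In either case its shadow gives $\varepsilon=\delta=+$. In the first case $\theta$ preserves $\{b,c\}$ and $\{a,b\}$. In the second it preserves $\{a,b\}$ and $\{a,c\}$. Either way $\theta=1$.

(2) The shadows of the two pinwheels differ by changing every sign and exchanging $2413$ with $3142$. So $\varepsilon=\delta=+$ if $f$ fixes the pinwheel, and $\varepsilon=\delta=-$ otherwise. ∎

The next lemma is the classical characterisation of separable permutations; see [2].

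**Lemma 7.** *A permutation $\pi$ of length at least two that does not split contains $2413$ or $3142$.*

*Proof.* Such a $\pi$ has length at least three. Delete its largest entry $m$. If the result does not split, use induction. Otherwise, after reversing if necessary, it is $\alpha\oplus\beta$ with both parts nonempty and $\alpha$ not a sum.

As $\pi$ does not split, $m$ has entries of $\alpha$ on both sides. As $\alpha$ is not a sum, it has entries $u>v$ with $u$ to the left of $m$ and $v$ to the right. For any entry $w$ of $\beta$, the entries $u,m,v,w$ form $2413$. ∎

Let $F_2$ consist of the doubles, the pinwheels and the symmetric images of $315264$.

**Lemma 8.** *A nonempty permutation $\pi$ that avoids $F_2$ and does not split belongs to $T$.*

The first step of the proof resembles the defining property of the $P_4$-extendible graphs of Jamison and Olariu [3].

*Proof.* Say that a point outside a set $Q$ of points *cuts* $Q$ if it lies horizontally or vertically between two points of $Q$. A set cut by no point is an *interval*.

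*Step 1: each copy $Q$ of $2413$ or $3142$ is cut by at most one point.* By symmetry let $Q$ be a copy of $2413$. Every cutting point lies in a Z cell. Up to rotation, two such points can be placed in three ways.

- Both lie in the top Z cell. With $Q$ they form $241563$ or $241653$, which contain the doubles $31452$ and $31542$ respectively.
- They lie in the top and right Z cells. With $Q$ they form $351642$, which contains the double $31542$.
- They lie in the top and bottom Z cells. With $Q$ they form $315264$.

All three are excluded.

*Step 2: if $\pi\ne1$, it has an interval $K$ whose pattern is in $T\setminus\{1\}$.* Lemma 7 provides a copy $Q$ of $2413$ or $3142$. If no point cuts it, take $K=Q$.

Otherwise $Q$ and its cutting point form a zigzag $K$. This is the union of two overlapping copies, one of $2413$ and one of $3142$. Each is cut by the fifth point of $K$. By Step 1, no other point cuts either copy, so $K$ is an interval.

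*Step 3: $K$ is all of $\pi$.* We use induction on length. Suppose there is a point outside $K$, and delete all but two points of $K$. The result has a two-point interval, so is not in $T$. By induction it splits.

We can name its two parts $P_1,P_2$ so that $P_1$ meets $K$ and $P_2\not\subseteq K$. The points of $P_2\setminus K$ all lie in one diagonal direction from $P_1$. Since $K$ is an interval meeting $P_1$, they lie in that same direction from all of $K$. So $\pi$ splits into $P_1\cup K$ and $P_2\setminus K$, a contradiction. ∎

## 5. Proof of the theorem

Let $f$ be an isomorphism with domain $\mathcal A$ and seed $h_i$. We will show that

$$\mathcal A\subseteq\mathcal A_i.\tag{3}$$

This proves the theorem. By Lemma 3, it makes $f$ a restriction of $f_i$. Applied to an extension of $f_i$, it shows that $f_i$ is maximal. Lemma 4 shows that the six cases are exhaustive and inequivalent.

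For $i=1$ there is nothing to prove. For $i>1$, Lemma 6 shows that $\mathcal A$ contains no double. We write $\operatorname{Av}(F)$ for the class of permutations avoiding every member of $F$.

### Seed $h_2$

By Lemma 6, $\mathcal A$ contains no pinwheel. Suppose it contains a symmetric image of $315264$. After conjugating $f$, it contains $315264$ itself, whose cards are

$$1\oplus3142,\quad 3142\oplus1,\quad 24153,\quad 31524,\quad 312\oplus21,\quad 21\oplus231.$$

By Lemma 3, $f$ agrees with $f_2$ on these. So $f(315264)$ has cards

$$13524,\quad 24135,\quad 24153,\quad 31524,\quad 31254,\quad 21453.$$

Deleting their first points gives $2413,\ 3124,\ 3142,\ 1423,\ 1243,\ 1342$. By Lemma 1, these are six distinct cards of a permutation of length five, which is absurd.

Thus $\mathcal A\subseteq\operatorname{Av}(F_2)$. By Lemma 8 and induction on length, $\operatorname{Av}(F_2)\subseteq\mathcal A_2$.

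### Seeds $h_3$ and $h_4$

The permutations $2143,\ 3412,\ 3124,\ 2431$ have labels $ac,\ bd,\ +bc,\ -ad$. Their images would have labels $ad,\ bc,\ +bd,\ -ac$, none of which occurs in Table 1. So $\mathcal A\subseteq\operatorname{Av}(F_3)$, where $F_3$ consists of these four permutations and the doubles.

Each pinwheel or zigzag contains one of these four, and $315264$ contains a zigzag. By Lemma 8, the only nonempty members of $\operatorname{Av}(F_3)$ that do not split are $1$, $2413$ and $3142$. For the others we use the following observation.

> $(\ast)$ A permutation that splits and avoids $2143$ and $3412$ has the form $x\alpha$ for some corner $x$.

Indeed, one part of a sum avoiding $2143$ is increasing, and one part of a skew sum avoiding $3412$ is decreasing.

We prove $\operatorname{Av}(F_3)\subseteq\mathcal A_3$ by induction on length. It suffices to treat $\pi=x\alpha\in\operatorname{Av}(F_3)$, where $\alpha\in\mathcal A_3$ by induction. If $x$ is $a$ or $b$, we are done. Complementation preserves $F_3$ and $\mathcal A_3$, so we may assume $x=c$.

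Since $\pi$ avoids $3124$, the permutation $\alpha$ avoids $312$. In particular, $\alpha$ is neither $2413$ nor $3142$. Three possibilities remain.

- If $\alpha\in W_{cd}$, then $\pi\in W_{cd}$.
- If $\alpha=b\beta$, then $\alpha$ is decreasing, so again $\pi\in W_{cd}$.
- If $\alpha=a\beta$, then $\pi=a(c\beta)$, and $c\beta\in\mathcal A_3$ by induction.

In each case $\pi\in\mathcal A_3$.

### Seeds $h_5$ and $h_6$

Here $f$ changes the sign of each label and keeps its letters. Since $-ac$ and $+bd$ do not occur in Table 1, $\mathcal A$ avoids $1324$ and $4231$. Hence it contains no corner extension.

*No $\pi\in\mathcal A$ of length five contains $2143$ or $3412$.* Suppose one does. After conjugating $f$, we may assume that it contains $2143$, which $f$ fixes. It also contains $123$ or $321$. Replacing $(f,\pi)$ by $(f^{-1},f\pi)$ if necessary, which does not change the seed, we may assume that it contains $321$.

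This $321$ consists of the extra point and one of the two descents of $2143$. Conjugating by a symmetry that fixes $2143$, we may assume that it is the upper descent, and that the extra point lies between its two points or south-east of both. So $\pi$ is $21543$, $32541$ or $31542$. The last is a double. For the other two we find:

| $\pi$ | $\Delta\pi$ | $\Delta f\pi$ | after deleting first points |
|---|---|---|---|
| 21543 | 2143, 1432 | 2143, 1243 | 132 |
| 32541 | 2143, 2431, 3241 | 2143, 1342, 2314 | 132, 231, 213 |

By Lemma 1, one of $a$ and $acd$ would be a label. Neither occurs in Table 1, which proves the claim. In particular, $\mathcal A$ contains no zigzag.

Let $F_6$ consist of $1324$, $4231$ and all permutations of length five containing $2143$, $3412$, $2413$ or $3142$. Let $F_5$ be $F_6$ without the two pinwheels. We have shown that $\mathcal A\subseteq\operatorname{Av}(F_5)$. For seed $h_6$, Lemma 6 also excludes the pinwheels, so $\mathcal A\subseteq\operatorname{Av}(F_6)$.

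It remains to show that each $\pi\in\operatorname{Av}(F_5)$ lies in $\mathcal A_5$. This also gives $\operatorname{Av}(F_6)\subseteq\mathcal A_6$.

If $\pi$ contains $2143$ or $3412$, it equals that pattern.

If $\pi$ contains a copy of $2413$, every other point lies in the cell P. Two such points would give $263415$, which contains $4231$, or $264315$, which contains $1324$. So $\pi$ is $2413$ or $25314$. The case of $3142$ is the mirror image.

Finally, suppose $\pi$ avoids all four patterns. We show by induction that $\pi\in W$. If $|\pi|\ge2$, then by Lemma 7, $(\ast)$ and symmetry we may write $\pi=a\alpha$ with $\alpha\in W$. Since $\pi$ avoids $1324$, the permutation $\alpha$ avoids the pattern $c=213$. By Lemma 5, $\alpha$ lies in $W_{ab}$ or $W_{ad}$, and so does $a\alpha$.

This proves (3) and the theorem. ∎

## 6. Bases, enumeration and a corollary

**Bases.** Put $F_4=F_3$. For $i>1$, Section 5 shows that $\mathcal A\subseteq\operatorname{Av}(F_i)\subseteq\mathcal A_i$. Taking $f=f_i$ gives $\mathcal A_i=\operatorname{Av}(F_i)$. So the basis of $\mathcal A_i$ is the set of minimal members of $F_i$.

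**Enumeration of $\mathcal A_2$.** Let $A(x)$ count the nonempty members, and let $U=x+2x^4+4x^5$ count $T$. Each member is uniquely a sum of sum-indecomposable members, so these are counted by $A/(1+A)$. The sums are therefore counted by $A^2/(1+A)$, as are the skew sums. Hence $A=U+2A^2/(1+A)$, which gives

$$A(x)=\frac{1-U-\sqrt{1-6U+U^2}}{2}.$$

**Enumeration of $\mathcal A_3=\mathcal A_4$.** By (2), the number of members of length $n\ge4$ is

$$2^{n-1}+2\cdot2^{n-4}+\sum_{k=3}^n(2^{k-1}-2)\,2^{n-k}=(4n-7)2^{n-3}+2.$$

**Enumeration of $\mathcal A_5$ and $\mathcal A_6$.** In length $n\ge2$, each wedge class has $2^{n-1}$ members. The two monotone permutations lie in all four wedge classes. The $4(n-2)$ non-monotone permutations $\langle x^py^q\rangle$ lie in two, and all other members lie in one. So $W$ has $2^{n+1}-4n+2$ members of length $n$. Both classes have four more in length four, and $\mathcal A_5$ has two more in length five.

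We also recover the closing theorem of [1]. Let $H$ be the class of sums and skew sums of an increasing and a decreasing permutation, in either order. Its nonempty members are the permutations $\langle x^py^q\rangle$ with $x,y$ adjacent corners.

**Corollary.** *The largest class containing $R$ on which every automorphism of $R$ extends to an automorphism is $R\cup H$.*

*Proof.* Let $\mathcal E$ have this property. By Lemma 3 it is invariant under the symmetries, and by (3) it lies in $\mathcal A_3\cap\mathcal A_6$. So it avoids $2143$, $3412$ and every symmetric image $\langle xyx\rangle$ of $3124=\langle cbc\rangle$. A word in $x,y$ with neither $xyx$ nor $yxy$ as a subsequence has at most two runs. Hence $\mathcal E\subseteq R\cup H$.

Conversely, $H$ is the union of the families $\langle a^pb^q\rangle$, $\langle b^pa^q\rangle$, $\langle c^pd^q\rangle$ and $\langle d^pc^q\rangle$, so it lies in every $\mathcal A_i$. The maps $f_1,f_2$ fix $H$ pointwise. The maps $f_3,f_4$ fix the first two families and exchange the last two. The maps $f_5,f_6$ exchange $p$ and $q$. Thus $R\cup H$ is preserved by every $f_i$ and every symmetry, and Lemma 4 completes the proof. ∎

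## References

1. M. H. Albert, M. D. Atkinson and A. Claesson, Isomorphisms between pattern classes, *J. Comb.* 6 (2015), 3–17; arXiv:1308.3262.
2. P. Bose, J. F. Buss and A. Lubiw, Pattern matching for permutations, *Inform. Process. Lett.* 65 (1998), 277–283.
3. B. Jamison and S. Olariu, On a unique tree representation for $P_4$-extendible graphs, *Discrete Appl. Math.* 34 (1991), 151–164.
4. J. Pantone and V. Vatter, Growth rates of permutation classes: categorization up to the uncountability threshold, arXiv:1605.04289.
5. M. Raykova, Permutation reconstruction from minors, *Electron. J. Combin.* 13 (2006), R66.
6. R. Smith, Permutation reconstruction, *Electron. J. Combin.* 13 (2006), N11.
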